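\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*}
\numberwithin{equation}{section}

\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\oM}{\overline{M}}
\newcommand{\oD}{\overline{D}}

\begin{document}

\title[Compactifying ACyl Calabi-Yau manifolds]{Compactifying asymptotically
cylindrical Calabi-Yau manifolds via a branched cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

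\begin{abstract}
Let $M$ be a simply-connected irreducible asymptotically cylindrical Calabi-Yau
manifold of complex dimension $n>2$. Haskins, Hein and Nordstr\"om proved that
$M$ is the complement of an anticanonical divisor in a projective orbifold, and
that its K\"ahler class extends to a K\"ahler class there. We give a short proof
of their theorem in full. On a cyclic cover of the end of high degree, the
complex structure extends across infinity with no change of gauge; the
Newlander-Nirenberg theorem applies directly, and we then divide by the covering
group. The same cover is used to extend the K\"ahler class. The required
description of the asymptotic cylinder comes from a single orthogonal projection
in $L^2$. We use no weighted function spaces, index theory or holomorphic curves.
\end{abstract}
\maketitle

\section{Introduction}

\subsection*{Background and overview}
Tian and Yau \cite{TY} constructed complete Ricci-flat K\"ahler metrics on
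complements of anticanonical divisors. In the opposite direction, Yau \cite{Yau}
had asked whether complete Ricci-flat K\"ahler manifolds can be compactified.
The main theorem of Haskins, Hein and Nordstr\"om \cite[Thm C]{HHN} answers this
question for simply-connected irreducible asymptotically cylindrical manifolds
of complex dimension greater than $2$. The purpose of this paper is to give a
simpler proof of that theorem, together with the description of the cross-section
\cite[Thm B]{HHN} on which its statement depends. We use no result of \cite{HHN}.
The splitting, existence and uniqueness theorems of that paper are separate
results and are not treated here.

The central difficulty is as follows. A finite cover of the end is asymptotic to
$\Delta^*\times D$, where $\Delta^*$ is the punctured unit disc with coordinate
$w$ and $D$ is compact. The complex structure $J$ approaches the product
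structure at a rate $|w|^\delta$ in the cylinder metric, where $\delta>0$ may be
very small. In the coordinates of $\Delta\times D$ this only bounds $J$ by
$|w|^{\delta-1}$. In \cite[\S3.2]{HHN} this is repaired by foliating the end by
$J$-holomorphic cylinders, found by a fixed point argument in weighted spaces,
and then bootstrapping the regularity of $J$ along the leaves. Li \cite{Li}
treats the analogous conical problem by reworking the proof of the
Newlander-Nirenberg theorem with weights; the two problems are compared in the
appendix of \cite{CH}. The recent extension to flat normal bundles by Chen and
Wei \cite[\S3]{CW} follows the method of \cite{HHN}.

Our observation is that the substitution $w=\zeta^N$ turns the rate $\delta$
into $N\delta$, while each derivative still costs only one power of $|\zeta|$.
For large $N$ the pullback of $J$ therefore extends across $\zeta=0$ with as
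many derivatives as we please. The covering group acts by complex reflections,
so the quotient is again a complex manifold.

\subsection*{Basic terminology}
\begin{definition}
A complete connected Riemannian manifold $(M,g)$ is \emph{asymptotically
cylindrical} (\emph{ACyl}) with \emph{cross-section} a closed Riemannian manifold
$(X,g_X)$ if the complement of a bounded open subset of $M$ is identified with
$[0,\infty)_t\times X$ in such a way that $g-g_\infty=O'(e^{-\delta t})$ for some
$\delta>0$, where $g_\infty=dt^2+g_X$. Here and below, $S=O'(f)$ means that the
tensor $S$ and each of its covariant derivatives is $O(f)$ with respect to
$g_\infty$.
\end{definition}

We extend $t$ by zero to the rest of $M$. A manifold of real dimension $2n$ is
\emph{Calabi-Yau} if its holonomy group lies in $\mathrm{SU}(n)$. It is then
Ricci-flat and carries a parallel complex structure $J$, K\"ahler form $\omega$
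and holomorphic volume form $\Omega$. \emph{Irreducible} refers to the holonomy
representation on the real tangent space. We write $d^cf=-df\circ J$, so that
$dd^c=2i\partial\bar\partial$ and $df\wedge d^cf\geq0$ for real $f$.

\subsection*{The asymptotic cylinder}
The first result is \cite[Thm B]{HHN}.

\begin{mtheorem}\label{t:A}
Let $M$ be a simply-connected irreducible ACyl Calabi-Yau manifold of complex
dimension $n>2$.
\begin{enumerate}
\item The only parallel complex structures on $M$ are $\pm J$. In particular $M$
is not hyper-K\"ahler.
\item We have $b^1(X)=1$ and $X=(\Sph^1\times D)/\langle\iota\rangle$, where $D$
is a compact connected Calabi-Yau manifold, $\iota$ is a holomorphic isometry of
$D$ of finite order $m$ preserving the holomorphic volume form, and
$\iota(\theta,x)=(\theta+\frac{2\pi}{m},\iota(x))$.
\item There are no nonzero $\iota$-invariant holomorphic $p$-forms on $D$ for
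$0<p<n-1$.
\end{enumerate}
\end{mtheorem}

By Berger's classification, (i) says that the holonomy group equals
$\mathrm{SU}(n)$. We will not need this.

\subsection*{The compactification theorem}
The main result is \cite[Thm C]{HHN}. Having chosen one of the two complex
structures, we orient $\Sph^1$ so that $w=e^{-t+i\theta}$ is holomorphic on the
asymptotic cylinder after a suitable rescaling of $g$. Then $\iota$ acts on
$\C\times D$ by $\iota(w,x)=(e^{2\pi i/m}w,\iota(x))$.

\begin{mtheorem}\label{t:B}
Let $M$, $D$, $\iota$, $m$ be as in Theorem \ref{t:A}, and put
$\oD=D/\langle\iota\rangle$. The following hold for either parallel complex
structure.
\begin{enumerate}
\item $M$ is biholomorphic to $\oM\setminus\oD$, where $\oM$ is a projective
orbifold containing $\oD$ as an anticanonical orbifold divisor with orbifold
normal bundle $(\C\times D)/\langle\iota\rangle$. The plurigenera of $\oM$
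vanish, as does $h^{p,0}(\oM)$ for all $p>0$. If $m=1$, then $\oM$ is smooth and
the normal bundle is holomorphically trivial.
\item There is a K\"ahler form on $\oM$ whose restriction to $M$ is cohomologous
to $\omega$.
\item If $b^1(D)=0$, which is always the case when $m=1$, then $|m\oD|$ is a
pencil and defines a fibration $\oM\to\PP^1$ having $\oD$ as a fibre of
multiplicity $m$.
\end{enumerate}
\end{mtheorem}

\subsection*{Tools and attributions}
Apart from the Cheeger-Gromoll splitting theorem, the Bochner formulas
\cite{Besse} and textbook local analysis, we quote two results.
\begin{itemize}[leftmargin=*]
\item \emph{The Newlander-Nirenberg theorem} \cite{NN}, in the form proved in
\cite{Mal,Web}: an almost complex structure of class $C^{1,\alpha}$,
$0<\alpha<1$, with vanishing Nijenhuis tensor has local holomorphic coordinates
of class $C^{2,\alpha}$. (The original version would do equally well after
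increasing $N$.)
\item \emph{Baily's theorems} \cite{Ba1,Ba2}: the Hodge decomposition, Hodge
symmetry and Serre duality hold on compact K\"ahler orbifolds, and a compact
complex orbifold with a positive line bundle is projective.
\end{itemize}

The division of the proof into three parts (the cross-section, the complex
structure, the K\"ahler class) is that of \cite{HHN}. So is the outline of
Section \ref{s:deduce}, where the projectivity argument goes back to \cite{KL}.
In \cite{HHN}, Theorem \ref{t:A} is proved by counting parallel spinors with an
index formula. We use instead a harmonic $2$-form of a kind familiar from Hodge
theory on cylindrical ends \cite{APS,Mel}, which can be constructed by hand. The
argument in Section \ref{s:mapping} is a special case of that of Calabi and
Fischer-Wolf \cite{FW}. Section \ref{s:kahler} borrows from the second proof of
\cite[Thm 3.2]{HHN} the idea of closing up the cylinder with a small cone angle
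and then smoothing; our smoothing is a regularised maximum as in \cite{Ri,Va}.
Branched covers are a standard way to uniformise a cone angle $2\pi/N$, and
Barron and Francis \cite{BF} use singular changes of coordinates to reduce a
Newlander-Nirenberg theorem for $b$-manifolds to known ones. We are not aware of
an earlier use of a branched cover to improve the decay rate in a
compactification problem.

\section{The end of an ACyl Calabi-Yau manifold}

From now on $M$ is as in Theorem \ref{t:A}. This section proves parts (i) and
(ii) of that theorem. Part (iii) is not used in the proof of Theorem \ref{t:B}
and will be deduced from it in Section \ref{s:deduce}.

\subsection{Parallel tensors}
Since $M$ is irreducible it contains no line \cite{CG}, so it has only one end.
Thus $X$ is connected. It is also Ricci-flat, because $g_\infty$ is a limit of
Ricci-flat metrics.

The Levi-Civita connections of $g$ and $g_\infty$ differ by $O'(e^{-\delta t})$.
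Hence any parallel tensor $S$ on $M$ satisfies
$\nabla^{g_\infty}S=O'(e^{-\delta t})$. Integrating in $t$ gives a parallel
tensor $S_\infty$ on $\R\times X$ with $S-S_\infty=O'(e^{-\delta t})$. In
particular we obtain $J_\infty$, $\omega_\infty$ and $\Omega_\infty$.

\begin{lemma}\label{l:parallel}
\begin{enumerate}
\item A harmonic $(p,0)$-form $\sigma$ on $M$ with
$\int_{t\leq R}|\sigma|^2=O(R)$ is parallel.
\item Let $S$ be a parallel endomorphism or a parallel form of positive degree,
and let $S(v)$ denote the result of inserting a real tangent vector $v$. If
$\inf_{v\in TM,\,|v|=1}|S(v)|=0$, then $S=0$. In particular, $S=0$ if
$S_\infty(v)=0$ for some $v\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) On a Ricci-flat K\"ahler manifold the Hodge Laplacian on $(p,0)$-forms equals
$\nabla^*\nabla$. Take a cut-off function $\chi$ equal to $1$ for $t\leq R$ and
to $0$ for $t\geq2R$, with $|d\chi|=O(1/R)$. Pairing $\nabla^*\nabla\sigma=0$
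with $\chi^2\sigma$ gives
$\int\chi^2|\nabla\sigma|^2\leq4\int|d\chi|^2|\sigma|^2=O(1/R)$. Now let
$R\to\infty$.

(ii) By parallel transport, the minimum of $|S(v)|$ over the unit sphere of
$T_xM$ is independent of $x$, so it is zero. The kernel of $v\mapsto S(v)$ is
then a nonzero holonomy-invariant subspace, hence all of $T_xM$.
\end{proof}

\subsection{The first Betti number of the cross-section}

\begin{prop}\label{p:b1}
Every harmonic $1$-form on $X$ is a constant multiple of $dt\circ J_\infty$.
\end{prop}

\begin{proof}
Let $a$ be a real harmonic $1$-form on $X$; it is parallel by Bochner's theorem.
We construct a harmonic $2$-form on $M$ asymptotic to $dt\wedge a$. Let $\chi(t)$
be a cut-off function equal to $0$ for $t\leq1$ and to $1$ for $t\geq2$.

The form $\rho_1=d(\chi ta)$ is closed and equals $dt\wedge a$ for $t\geq2$. There
is also a \emph{coclosed} form with this asymptotic behaviour. Indeed,
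$d(\chi\,{*_X}a)$ is closed and compactly supported, and
$H^{2n-1}_c(M)\cong H^1(M)^*=0$. So $d(\chi\,{*_X}a)=d\xi$ with $\xi$ compactly
supported. For the appropriate sign, the coclosed $2$-form
$\rho_2=\pm{*}(\chi\,{*_X}a-\xi)$ equals $dt\wedge a+O(e^{-\delta t})$. In
particular $\rho_1-\rho_2\in L^2$.

Let $\rho_0$ be the orthogonal projection of $\rho_1-\rho_2$ onto the
$L^2$-closure of $d\,C_c^\infty(T^*M)$. Then $\rho_0$ is weakly closed and
$\rho_1-\rho_2-\rho_0$ is weakly coclosed. Hence
\[
\gamma=\rho_1-\rho_0=\rho_2+(\rho_1-\rho_2-\rho_0)
\]
is both, so it is smooth and harmonic. Moreover $\gamma-dt\wedge a$ is $L^2$ on
the end.

The component $\sigma=\gamma^{2,0}$ is harmonic because $M$ is K\"ahler, so it is
parallel by Lemma \ref{l:parallel}(i). Taking types with respect to $J_\infty$,
the form $\sigma_\infty-dt^{1,0}\wedge a^{1,0}$ is parallel and $L^2$ on the
half-cylinder, so it vanishes. Since $n>2$, some real vector $v\neq0$ is
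annihilated by both $dt^{1,0}$ and $a^{1,0}$. Lemma \ref{l:parallel}(ii) now
gives $\sigma=0$, and so $dt^{1,0}\wedge a^{1,0}=0$. Thus $a$ is a real linear
combination of $dt$ and $dt\circ J_\infty$, and the first coefficient is
$a(\partial_t)=0$.
\end{proof}

\subsection{The cross-section as a mapping torus}\label{s:mapping}

\begin{proof}[Proof of Theorem \ref{t:A}\textup{(i)--(ii)}]
The field $V=-J_\infty\partial_t$ is a parallel unit vector field on $X$. By
Proposition \ref{p:b1}, $b^1(X)=1$ and $V$ spans the parallel vector fields on
$X$.

Let $I$ be a parallel complex structure on $M$. By irreducibility
$g(I\cdot,I\cdot)$ is a constant multiple of $g$, and $I^2=-1$ forces the constant
to be $1$. So $I_\infty\partial_t$ is a parallel unit vector field on $X$, and
therefore equals $\pm J_\infty\partial_t$. Lemma \ref{l:parallel}(ii) applied to
$I\mp J$ proves (i).

Since $b^1(X)=1$, the periods of the $1$-form dual to $V$ form a group $\ell\Z$
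with $\ell>0$. Integrating this form gives a fibre bundle $X\to\R/\ell\Z$ that is
surjective on $\pi_1$, so its fibre $D$ is connected. The flow $\phi_s$ of $V$
consists of isometries and permutes the fibres. The map $(s,x)\mapsto\phi_s(x)$
thus identifies $X$ isometrically with the quotient of $\R\times D$ by
$(s,x)\mapsto(s+\ell,\iota(x))$, where $\iota=\phi_{-\ell}|_D$.

Killing fields on the compact Ricci-flat manifold $X$ are parallel, so its
isometry group is a compact Lie group of dimension $1$. Hence the flow is
periodic and $\iota$ has finite order $m$. This gives
$X=(\Sph^1\times D)/\langle\iota\rangle$ with $\Sph^1=\R/m\ell\Z$. Finally, $TD$
is the orthogonal complement of $\partial_t$ and $V$, so it is
$J_\infty$-invariant, and the flow of the parallel field $V$ preserves all
parallel tensors. So $J_\infty$, $\omega_\infty$ and $\Omega_\infty(\partial_t)$
restrict to an $\iota$-invariant Calabi-Yau structure on $D$.
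\end{proof}

Rescale $g$ so that $m\ell=2\pi$, and write $\theta$ for $s$. The function
$w=e^{-t+i\theta}$ identifies the end $\{t>0\}$ with
$(\Delta^*\times D)/\langle\iota\rangle$. We regard tensors on the end as
$\iota$-invariant tensors on $\Delta^*\times D$. There $J_\infty$ is the product
complex structure and $\omega_\infty=d\theta\wedge dt+\omega_D$, where $\omega_D$
is the K\"ahler form of $D$. As $d^ct=-d\theta+O'(e^{-\delta t})$, we have
\begin{equation}\label{e:asymp}
J-J_\infty,\quad dd^ct,\quad \omega-dt\wedge d^ct-\omega_D
\quad\text{are all}\quad O'(e^{-\delta t}).
\end{equation}

\section{Complex analytic compactifications}

\subsection{Reduction of Theorem \ref{t:B} to two extension results}
\label{s:deduce}
Let $U$ denote the topological space $\Delta\times D$, and identify $D$ with
$\{0\}\times D$.

\begin{theorem}\label{t:hol}
The complex manifold $(\Delta^*\times D,J)$ extends to a complex manifold
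structure on $U$ in which $D$, with its given complex structure, is a smooth
hypersurface. Near each point of $D$ there are holomorphic coordinates
$y_1,\dots,y_n$ with $D=\{y_1=0\}$ such that
\begin{enumerate}[label=\textup{(\alph*)}]
\item $y_1/w\to1$ as $w\to0$;
\item $g$ is uniformly equivalent to $|dy_1/y_1|^2+|dy_2|^2+\dots+|dy_n|^2$.
\end{enumerate}
\end{theorem}

The action of $\iota$ on $U$ is continuous, and holomorphic off $D$, so it is
holomorphic. Attaching $U/\langle\iota\rangle$ to the end of $M$ therefore
produces a compact complex orbifold $\oM=M\cup\oD$, which is smooth if $m=1$.

\begin{theorem}\label{t:kah}
There is a smooth function $\psi$ on $M$ such that $\omega+dd^c\psi$ extends to
an orbifold K\"ahler form on $\oM$.
\end{theorem}

These are proved in Sections \ref{s:hol} and \ref{s:kahler}. We first deduce the
main theorem.

\begin{proof}[Proof of Theorem \ref{t:B}]
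Part (ii) is Theorem \ref{t:kah}.

\emph{The divisor.} By (a), the ratio of the functions $y_1$ of two charts equals
$1$ along $D$. So the differentials $dy_1$ patch together along $D$ to a
holomorphic trivialisation of the conormal bundle. Again by (a), $\iota^*$
multiplies it by $e^{2\pi i/m}$. Hence the normal bundle of $\oD$ is
$(\C\times D)/\langle\iota\rangle$.

Next write $\Omega=f\,y_1^{-1}dy_1\wedge\dots\wedge dy_n$. Since $|\Omega|$ is
constant, (b) shows that the holomorphic functions $f$ and $1/f$ are bounded, so
both extend across $D$. Thus $\Omega$ has a simple pole along $\oD$ and no zeros,
and $\oD\in|{-K_{\oM}}|$. For $k>0$, dividing a section of $kK_{\oM}$ by
$\Omega^{\otimes k}$ gives a holomorphic function on $\oM$ that vanishes on $\oD$,
hence everywhere. So the plurigenera vanish.

\emph{Projectivity.} Let $\sigma$ be a holomorphic $p$-form on $\oM$ with $p>0$.
On $M$ it is harmonic, and bounded by (b), so it is parallel by Lemma
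\ref{l:parallel}(i). By (b) again, the vector field
$v=\operatorname{Re}(y_1\partial/\partial y_1)$ has length comparable to $1$,
while $|\sigma(v)|=O(|y_1|)$. Lemma \ref{l:parallel}(ii) gives $\sigma=0$. By
Hodge symmetry,
\begin{equation}\label{e:vanish}
H^p(\oM,\cO)=0\quad\text{for all }p>0.
\end{equation}
In particular every class in $H^2(\oM,\R)$ has type $(1,1)$, so there is a
rational K\"ahler class. A multiple of it is the first Chern class of a positive
line bundle, and $\oM$ is projective. This proves (i).

\emph{The pencil.} If $m=1$, then $b^1(D)=b^1(X)-1=0$. Assume now only that
$b^1(D)=0$, so that $H^1(D,\cO)=0$. The leading coefficient
$f\mapsto(y_1^kf)|_D$ is independent of the chart by (a), and yields exact
sequences
\[
0\to\cO((k-1)\oD)\to\cO(k\oD)\to\mathcal{L}_k\to0.
\]
Here $\mathcal{L}_k$ is the sheaf on $\oD$ of local holomorphic functions $h$ on
$D$ with $h\circ\iota=e^{2\pi ik/m}h$. Its cohomology is the corresponding
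eigenspace of $\iota^*$ in $H^*(D,\cO)$. So $H^1(\mathcal{L}_k)=0$ for all $k$,
while $H^0(\mathcal{L}_k)=0$ for $0<k<m$ and $H^0(\mathcal{L}_m)=\C$. Induction on
$k$, starting from \eqref{e:vanish}, gives $H^1(\cO(k\oD))=0$ for all $k\geq0$.
It follows that $h^0(\cO(k\oD))=1$ for $0\leq k<m$, and that $H^0(\cO(m\oD))$ is
spanned by $1$ and a function $f$ with leading coefficient $1$. This $f$ has a
pole of order exactly $m$ at every point of $D$, so it is a holomorphic map
$\oM\to\PP^1$ with $f^*(\infty)=m\oD$.

The fibres are connected. Indeed, in the Stein factorisation
$\oM\to C\to\PP^1$ the curve $C$ is rational because $h^{1,0}(\oM)=0$, and then
$\deg(C\to\PP^1)+1\leq h^0(\cO(m\oD))=2$. This proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:A}\textup{(iii)}]
The space of invariant holomorphic $p$-forms on $D$ is conjugate to
$H^p(\oD,\cO)$. For $0<p<n-1$, the sequence
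$0\to K_{\oM}\to\cO_{\oM}\to\cO_{\oD}\to0$, Serre duality and \eqref{e:vanish}
give $H^p(\oD,\cO)\cong H^{p+1}(\oM,K_{\oM})\cong H^{n-p-1}(\oM,\cO)^*=0$.
\end{proof}

\subsection{Extending the complex structure}\label{s:hol}
Fix an integer $N\geq2$ with $N\delta>8$. Let $Y=\Delta\times D$, with coordinate
$\zeta$ on the disc, product complex structure $J_0$ and product metric
$g_0=|d\zeta|^2+g_D$. Consider the branched cover
\[
Y\to U,\qquad(\zeta,x)\mapsto(\zeta^N,x).
\]
It is the quotient map for the action of the group $\Z_N$ of $N$th roots of unity
on $\zeta$. We use the same symbol for a tensor on $U\setminus D$ and for its
pullback to $Y\setminus D$.

\begin{lemma}\label{l:cover}
Let $S$ be a $2$-form or an endomorphism field on $U\setminus D$ with
$S=O'(e^{-\delta t/2})$. Then $S$ extends by zero to a $C^2$ tensor on $Y$, and
$|S|_{g_0}=O(|\zeta|^2)$.
\end{lemma}

\begin{proof}
Let $x$ denote local coordinates on $D$. The components of $S$ in the coordinates
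$(t,\theta,x)$, and all their partial derivatives, are
$O(e^{-\delta t/2})=O(|\zeta|^{N\delta/2})$. From $-t+i\theta=N\log\zeta$ we get
\[
\partial_\zeta=-\frac{N}{2\zeta}(\partial_t+i\partial_\theta),\qquad
d\zeta=\frac{\zeta}{N}(-dt+i\,d\theta).
\]
In passing to the coordinates $(\zeta,\bar\zeta,x)$, each index and each
derivative therefore costs at most one power of $|\zeta|$. So the $k$th
derivatives of the new components are $O(|\zeta|^{N\delta/2-2-k})$, which is
$o(|\zeta|^{2-k})$ for $k=0,1,2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:hol}]
\emph{Step 1: The cover is a complex manifold.} The pullback of $J_\infty$ is
$J_0$. By \eqref{e:asymp} and Lemma \ref{l:cover}, $J$ extends to a
$\Z_N$-invariant almost complex structure of class $C^2$ on $Y$ with
\begin{equation}\label{e:J}
J-J_0=O(|\zeta|^2).
\end{equation}
Its Nijenhuis tensor vanishes by continuity. The Newlander-Nirenberg theorem
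provides local $J$-holomorphic coordinates of class $C^2$, which make $Y$ a
complex manifold on which $\Z_N$ acts holomorphically.

\emph{Step 2: So is the quotient.} Fix a point of $D$ and holomorphic coordinates
$x_2,\dots,x_n$ on $D$ centred there. Choose $J$-holomorphic coordinates
$z_1,\dots,z_n$ on $Y$ centred at this point, with differentials
$d\zeta,dx_2,\dots,dx_n$ at the point. Following Cartan, replace them by the
averages
\[
\frac1N\sum_{\lambda^N=1}\lambda^{-1}z_1(\lambda\zeta,x),\qquad
\frac1N\sum_{\lambda^N=1}z_j(\lambda\zeta,x)\quad(j\geq2).
\]
These have the same differentials at the point, so they are still coordinates,
and $\lambda\in\Z_N$ now acts by $(\lambda z_1,z_2,\dots,z_n)$. The fixed set $D$
is thus $\{z_1=0\}$, and by \eqref{e:J} it inherits its given complex structure.
Hence $U=Y/\Z_N$ is a complex manifold, with coordinates
\[
(y_1,\dots,y_n)=(z_1^N,z_2,\dots,z_n).
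\]

\emph{Step 3: Properties \textup{(a)} and \textup{(b)}.} Since $z_1$ is
$J$-holomorphic, \eqref{e:J} shows that $\partial z_1/\partial\bar\zeta$ and
$\partial z_1/\partial\bar x_j$ are $O(|\zeta|^2)$. In particular
$dz_1=h\,d\zeta$ along $D$, where $h=(\partial z_1/\partial\zeta)|_D$ has no
zeros. As $z_1$ is $C^2$, we also get
$\partial h/\partial\bar x_j=\partial_\zeta(\partial z_1/\partial\bar x_j)|_D=0$.
So $h$ is a holomorphic function of $z_2,\dots,z_n$, and after replacing $z_1$ by
$z_1/h(z_2,\dots,z_n)$ we may assume that $h=1$. Taylor's theorem then gives
\[
z_1=\zeta+O(|\zeta|^2),\qquad dz_1=d\zeta+O(|\zeta|),\qquad\text{and so}\qquad
\frac{dz_1}{z_1}=\frac{d\zeta}{\zeta}+O(1),
\]
with norms taken in $g_0$. The first equation implies (a). On a slightly smaller
chart $\sum_{j\geq1}|dz_j|^2$ is uniformly equivalent to $g_0$, so the last
equation gives the uniform equivalences
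\[
\Big|\frac{dy_1}{y_1}\Big|^2+\sum_{j\geq2}|dy_j|^2\;\asymp\;
\Big|\frac{dz_1}{z_1}\Big|^2+g_0\;\asymp\;
\Big|\frac{d\zeta}{\zeta}\Big|^2+g_0\;\asymp\;g.
\]
This is (b).
\end{proof}

\subsection{Extending the K\"ahler class}\label{s:kahler}
We will change $\omega$ within its class to a K\"ahler form that near $D$ can be
written as $\beta+dd^cv$, where $\beta$ is K\"ahler across $D$ and $v\to-\infty$
along $D$. It will then suffice to truncate $v$ from below. Smoothness on $U$
always refers to the complex structure just constructed.

\begin{proof}[Proof of Theorem \ref{t:kah}]
\emph{Step 1: Removing the quadratic growth.} Choose a smooth function
$\kappa:\R\to(0,1]$ with $\kappa(s)=1$ for $s\leq0$,
$\kappa(s)\geq e^{-\delta s/2}$ for $s\geq0$, and $\kappa(s)=e^{-\delta s/2}$ for
$s\geq1$. Define $F$ by $F''=\kappa-1$ and $F(s)=0$ for $s\leq0$. For $s\geq0$ we
have $|F'(s)|\leq s$, and $F(s)=-\frac12s^2+O(s)$ because $\kappa$ is integrable
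on $[0,\infty)$. For $T>0$ put
\[
\omega_1=\omega+dd^cF(t-T).
\]
This equals $\omega$ for $t\leq T$. Where $s=t-T\geq0$, \eqref{e:asymp} gives
\begin{align*}
\omega_1&=\kappa(s)\,\omega+(1-\kappa(s))(\omega-dt\wedge d^ct)+F'(s)\,dd^ct\\
&\geq\big(e^{-\delta s/2}-C(1+s)e^{-\delta(s+T)}\big)\,\omega,
\end{align*}
with $C$ independent of $T$. Fix $T$ so large that this is positive for all
$s\geq0$. Then $\omega_1$ is a K\"ahler form on $M$.

Since $\frac12t^2+F(t-T)=O(t)$, we can fix a constant $c$ such that
$\varphi=\frac12t^2-ct+F(t-T)$ tends to $-\infty$ as $t\to\infty$. On the end we
then have $\omega_1=\alpha+dd^c\varphi$, where by \eqref{e:asymp}
\begin{equation}\label{e:alpha}
\alpha=\omega-dd^c(\tfrac12t^2-ct)=\omega-dt\wedge d^ct-(t-c)\,dd^ct
=\omega_D+O'(e^{-\delta t/2}).
\end{equation}

\emph{Step 2: A K\"ahler form near $D$.} We claim that near $D$ in $U$ there are
an $\iota$-invariant smooth K\"ahler form $\beta$ and an $\iota$-invariant
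continuous function $u$, smooth off $D$, with
\begin{equation}\label{e:beta}
\alpha=\beta+dd^cu\quad\text{off }D.
\end{equation}

By \eqref{e:alpha} and Lemma \ref{l:cover}, $\alpha$ extends to a closed real
$(1,1)$-form on $Y$ that restricts to $\omega_D$ on $D$. Its coefficients in the
holomorphic coordinates $z$ are $C^1$. Cover $D$ by finitely many
$\Z_N$-invariant coordinate polydiscs, and write $\alpha=dd^cu_j$ on the $j$th
one by the local $dd^c$-lemma. The Euclidean Laplacian of $u_j$ is $C^1$, so
$u_j$ is $C^2$, and smooth off $D$. After averaging over $\Z_N$, it descends to a
continuous function on a chart $U_j$ of $U$. Its restriction to $D$ is a
potential for $\omega_D$, hence smooth. The differences $u_j-u_k$ are continuous,
and pluriharmonic off $D$. By the removable singularity theorem they are
pluriharmonic, and in particular smooth, on $U_j\cap U_k$.

Let $\chi_j$ be a smooth partition of unity near $D$ subordinate to the $U_j$,
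and put $u=\sum\chi_ju_j$. Then $u_k-u=\sum_j\chi_j(u_k-u_j)$ is smooth on $U_k$.
So the forms $dd^c(u_k-u)$ patch together to a smooth closed $(1,1)$-form $\beta$
satisfying \eqref{e:beta}, with $\beta|_D=\omega_D-dd^c(u|_D)$.

We may subtract any smooth function from $u$ if we add its $dd^c$ to $\beta$.
Subtracting a smooth extension of $u|_D$ first, we arrange that
$\beta|_D=\omega_D$. Next let $r=\sum\chi_j|y_1^{(j)}|^2$, where $y_1^{(j)}$ is
the first coordinate on $U_j$. At points of $D$, the form $dd^cr$ is semipositive
with kernel exactly $TD$. Subtracting a large multiple of $r$ from $u$ therefore
makes $\beta$ positive along the compact set $D$, and hence near it. Averaging $u$
and $\beta$ over $\langle\iota\rangle$ proves the claim.

\emph{Step 3: Truncation.} Choose $t_0>0$ so large that $\beta$ and $u$ are
defined, with $\beta>0$, on a neighbourhood of $W=D\cup\{t\geq t_0\}$. On
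$W\setminus D$ we have $\omega_1=\beta+dd^cv$, where $v=u+\varphi$ tends to
$-\infty$ along $D$. Choose $K$ with $v>-K$ on $\{t=t_0\}$, and a smooth convex
function $\mu$ that is constant on $(-\infty,-K-1]$ and is the identity on
$[-K,\infty)$. Then $0\leq\mu'\leq1$, so
\[
\beta+dd^c\mu(v)=(1-\mu'(v))\,\beta+\mu'(v)\,\omega_1+\mu''(v)\,dv\wedge d^cv>0.
\]
This form is $\iota$-invariant, equals $\beta$ near $D$, and equals $\omega_1$
near $\{t=t_0\}$. Extended by $\omega_1$, it is an orbifold K\"ahler form on
$\oM$. On $M$ it equals $\omega+dd^c\psi$ with $\psi=F(t-T)+(\mu(v)-v)$, where
the second term is extended by zero to $\{t<t_0\}$.
\end{proof}

\end{document}
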